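\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\lip}{\mathrm{lip}\,}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\debar}{\overline{\partial}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\pfof}[1]{\noindent{\bf Proof of Theorem \ref{#1}: }}
\newcommand{\fin}{$\Box$\medskip}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{Prp}[Teo]{Proposition}
\newtheorem{Lmm}[Teo]{Lemma}
\newtheorem{Rem}{Remark}[section]

\title{The boundary problem for holomorphic chains\\ in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

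\begin{document}
\maketitle

\section*{Introduction}

\begin{flushright}\footnotesize
Now, here, you see, it takes all the running you can do, to keep in the same place.\\
L. Carroll - \emph{Through the Looking-Glass}
\end{flushright}

Which odd-dimensional cycles bound a complex variety? In $\C^n$, Harvey and Lawson \cite{HL} proved that a compact oriented $C^1$ manifold of dimension $2p-1\geq3$ bounds a holomorphic chain exactly when it is maximally complex; for curves, the right condition is the vanishing of the moments. Dinh \cite{Dinh} extended this to rectifiable cycles whose support has finite measure and a true tangent plane at almost every point.

\subsection*{Where things stood}

The metric currents of Ambrosio and Kirchheim \cite{AK} give a meaning to the question in every Banach space. Mongodi used them in the last chapter of \cite{thesis}, and in \cite{Mon}, to solve the problem for a compact $C^2$ manifold in a \emph{Hilbert} space, under the assumption that some orthogonal projection onto $\C^p$ immerses it with transverse self-intersections. He asked whether this assumption can be removed, and he observed in \cite{Mon} that his method depends on an orthonormal basis. He also proved a Hilbert space version of King's theorem \cite{King}, without obtaining that the resulting analytic sets are finite-dimensional. Non-compact boundaries in Hilbert spaces are studied in \cite{MS}. We know of no result of this kind for general Banach spaces.

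\subsection*{Three theorems and a warning}

We remove the general position, the smoothness and the scalar product. The definitions are in Section \ref{s_basic}. Throughout, $p\geq1$ and $q=2p/(2p-1)$.

\begin{Main}\label{A}
Let $E$ be a complex Banach space and let $M$ be an integer rectifiable cycle of dimension $2p-1$ in $E$, whose support $\Gamma$ is compact and geometrically $(2p-1)$-rectifiable. Then $M=dT$ for a holomorphic $p$-chain $T$ of finite mass in $E\setminus\Gamma$ if and only if $M$ is an MC-cycle. The chain $T$ is unique, its support lies in the closed convex hull of $\Gamma$, and
$$\mass(T)\leq\gamma_p\,\mass(M)^{q}\;,$$
where $\gamma_p$ depends only on $p$.
\end{Main}

In particular, this applies to every compact oriented maximally complex $C^1$ submanifold. Our holomorphic chains are always made of \emph{finite-dimensional} analytic sets. The exponent $q$ is the only one compatible with dilations, and in Hilbert spaces we obtain the sharp constant (Remark \ref{r_hilb}). The proof rests on the next two results.

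\begin{Main}\label{B}
Every positive integral current $T$ of bidimension $(p,p)$ in a complex Banach space satisfies $\mass(T)\leq\gamma_p\,\mass(dT)^q$, where $\gamma_p$ depends only on $p$.
\end{Main}

\begin{Main}\label{C}
Let $U$ be an open subset of a complex Banach space and let $T$ be a positive integer rectifiable current of bidimension $(p,p)$ which is closed in $U$. Then $T$ is a holomorphic $p$-chain in $U$.
\end{Main}

One would like Theorem \ref{A} to hold with no hypothesis on the support. It does not, for any $p$, even in finite dimension.

\begin{Main}\label{D}
For every $p\geq1$ there is an integer rectifiable MC-cycle of dimension $2p-1$ in $\C^{p+1}$, with compact, countably rectifiable support of finite $\H^{2p-1}$ measure, which bounds no integer rectifiable current of bidimension $(p,p)$.
\end{Main}

The example is in the spirit of Wolff's series \cite{Wolff} and of Alexander's example on hulls of sets of finite length \cite{Al86}; we claim no novelty for the phenomenon when $p=1$.

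\subsection*{Life without Wirtinger}

The main difficulty is Theorem \ref{B}. In a Hilbert space, positive currents minimize mass, so it follows from the isoperimetric inequality for cycles. In a Banach space they do not minimize mass, not even up to a constant factor (Remark \ref{r_amen}), and the K\"ahler form needs a substitute.

We show that a compact set of finite box dimension carries a strongly monotone map into the dual space, with a H\"older constant which does not depend on the space. This map defines an exact $2$-form taming the complex structure. The form is rough, but its $p$-th power can be estimated on the boundary by a telescoping sum, as in Young integration and in \cite{Zust}. The reduction to sets of finite box dimension uses Ekeland's principle, following \cite[Section 10]{AK}. We also borrow the exponential smoothing of maxima from convex optimization \cite{Nes} and random projections from \cite{HK}. The finite-dimensional existence theorem is Dinh's, and we use it as it stands.

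\medskip

Section \ref{s_basic} fixes the language. Section \ref{s_mono} constructs the monotone maps, and Sections \ref{s_iso} and \ref{s_king} prove Theorems \ref{B} and \ref{C}. Theorems \ref{A} and \ref{D} are proved in Section \ref{s_bdry}.

\section{Basic notions}\label{s_basic}

\subsection{Metric currents}

Currents are those of \cite{AK}, so they have finite mass. We write $\|T\|$, $\mass(T)$ and $dT$ for the mass measure, the mass and the boundary. We use the slicing, compactness, closure and boundary rectifiability theorems \cite[Theorems 5.6, 5.7, 5.2, 8.5, 8.6]{AK}. A current is \emph{closed in $U$} if its boundary vanishes on the forms supported in $U$.

In a finite-dimensional normed space, a rectifiable $k$-current acts on Lipschitz forms by integrating their tangential derivatives. Up to factors depending only on $k$, its mass is its volume, counted with multiplicity and computed with the John ellipsoid of the norm on each tangent plane \cite[Section 9]{AK}. On a complex plane this ellipsoid is hermitian.

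Let $E$ be a complex Banach space with dual $E^*$. A $k$-current $S$ \emph{vanishes in type $(r,k-r)$} if
$$S(f,\ell_1,\ldots,\ell_r,\bar\ell_{r+1},\ldots,\bar\ell_k)=0$$
for all bounded Lipschitz $f$ and all $\ell_j\in E^*$. A $2p$-current $T$ has \emph{bidimension $(p,p)$} if it vanishes in all the other types. It is \emph{positive} if, moreover, $T(f\bigwedge_{j=1}^p i\,d\ell_j\wedge d\bar\ell_j)\geq0$ for $f\geq0$. These properties are preserved by restrictions to Borel sets, by complex linear pushforwards and by weak limits. In finite dimension, a rectifiable current is positive exactly when almost all its tangent planes are complex, with their canonical orientation.

A compactly supported $(2p-1)$-cycle $M$ is an \emph{MC-cycle} if
\begin{itemize}
\item for $p\geq2$, it vanishes in all types other than $(p,p-1)$ and $(p-1,p)$;
\item for $p=1$, $M(P\,d\ell)=0$ for every $\ell\in E^*$ and every polynomial $P$ in finitely many elements of $E^*$.
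\end{itemize}

A closed subset of an open set $U\subset E$ is a \emph{finite-dimensional analytic set} if it is locally an analytic subset of a finite-dimensional complex submanifold. A \emph{holomorphic $p$-chain} in $U$ is a locally finite integer combination of the currents of integration on irreducible such sets of dimension $p$.

A compact set $\Gamma$ is \emph{geometrically $k$-rectifiable} if it is countably $\H^k$-rectifiable, $\H^k(\Gamma)<\infty$, and for $\H^k$-almost every $x\in\Gamma$ there is a real $k$-dimensional subspace $\tau_x$ with
$$\dist(y-x,\tau_x)=o(\|y-x\|)\qquad\textrm{as }\Gamma\ni y\to x\;.$$
Compact subsets of such a set have the same property.

A rectifiable current has separable support, so we may always assume that $E$ is separable. Then $E$ embeds linearly and isometrically in $Z=C([0,1],\C)$, and masses are unchanged. Piecewise linear interpolation gives finite rank operators $P_k$ on $Z$ of norm $1$ which converge pointwise to the identity. Hence $(P_k)_\sharp S\to S$ weakly for every current $S$. In particular, a current is zero if all its finite rank pushforwards are zero.

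\subsection{Classical results}

\begin{Teo}[Gromov, Wenger \cite{Wen}]\label{t_wen}
In a Banach space, every integral $k$-cycle $M$, $k\geq1$, bounds an integral current $S$ with $\mass(S)\leq C_k\mass(M)^{(k+1)/k}$, where $C_k$ depends only on $k$.
\end{Teo}

\begin{Teo}[King, Harvey--Shiffman, Alexander \cite{King,HS,Al97}]\label{t_king}
A closed, locally integer rectifiable current of bidimension $(p,p)$ in an open subset of $\C^n$ is a holomorphic $p$-chain.
\end{Teo}

Consequently, if $T$ is integer rectifiable of bidimension $(p,p)$ in $\C^n$ and $dT$ has compact support, then
\begin{equation}\label{e_hull}
\supp T\subset\mathrm{conv}(\supp dT)\;.
\end{equation}
Indeed, $\supp T$ is bounded, by the finiteness of the mass and Lelong's lower volume bound, and the maximum principle applies. In particular, $T=0$ if $dT=0$.

\begin{Teo}[Dinh \cite{Dinh}]\label{t_dinh}
An integer rectifiable MC-cycle of dimension $2p-1$ in $\C^n$, with compact geometrically $(2p-1)$-rectifiable support $\Gamma$, is the boundary of a holomorphic $p$-chain of finite mass in $\C^n\setminus\Gamma$.
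\end{Teo}

\subsection{Generic projections}

Given a linear map $L$, we call $x\in\Gamma$ \emph{good} for $L$ if $\tau_x$ exists and
$$\inf_{y\in\Gamma\setminus\{x\}}\|L(y-x)\|/\|y-x\|>0\;.$$

\begin{Lmm}\label{l_proj}
Let $E$ be separable and let $F$ be a complex normed space of dimension $n$. The following sets are norm dense in the space of bounded complex linear maps $L:E\to F$.
\begin{enumerate}
\item For a compact $S\not\ni0$ with $\H^{2n}(S)=0$, the set of $L$ with $0\notin L(S)$.
\item For a geometrically $k$-rectifiable $\Gamma$ with $k<2n$, the set of $L$ for which $\H^k$-almost every point of $\Gamma$ is good.
\end{enumerate}
For $L$ as in 2, the set $L(\Gamma)$ is geometrically $k$-rectifiable.
\end{Lmm}

\pf Let $(\mu_j)_{j\geq1}$ be a sequence in the unit ball of $E^*$ which separates points. Given $P$ and $\epsilon>0$, put $L=P+\sum_j2^{-j}\mu_j\otimes a_j$, where the $a_j$ are independent and uniform in the ball of radius $\epsilon$ of $F$. For $v\neq0$, the random vector $Lv$ has a density, which is bounded locally uniformly in $v$. So a subset of $S$ of diameter $r$ meets $\ker L$ with probability at most $Cr^{2n}$. Hence $0\notin L(S)$ almost surely.

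Now fix $x\in\Gamma$ at which $\tau_x$ exists. We apply what we just proved to the unit sphere of $\tau_x$ and to the sets $\{y-x:y\in\Gamma,\ \|y-x\|\geq1/j\}$. It follows that $x$ is almost surely good, and Fubini's theorem gives 2. If $x$ is good, then $L(\Gamma)$ is tangent to $L\tau_x$ at $Lx$, while the remaining points have a negligible image. \fin

\section{Convex functions and monotone maps}\label{s_mono}

In this section, all spaces are real normed spaces of finite dimension, and $E'$ is the real dual of $E$. Unless we say otherwise, constants do not depend on the space.

\subsection{Finite sets}

Let $W$ be a finite set with at most $N$ points, $N\geq8$, and put $\Lambda=8\log N$. We look for a convex function with bounded Hessian which is strongly convex as seen from $W$. We begin with the tangent planes of a function having only the second property.

\begin{Lmm}\label{l_planes}
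Given $y\in W$ and $\rho>0$, there are affine functions $\ell_w$, $w\in W$, such that for all $w,z\in W$
\begin{gather*}
\ell_w(w)\geq0\;,\qquad \ell_w(z)\leq\frac\Lambda2\|z-y\|^2\;,\qquad\|d\ell_w\|\leq\frac{\Lambda}{2\rho}\|w-y\|^2\;,\\
\ell_z(z)\geq\ell_w(z)+\tfrac12\big(\|z-w\|-2\rho\big)_+^2\;.
\end{gather*}
\end{Lmm}

\pf Assume $y=0$. Put $s=\log N\geq2$ and define, on the dual space,
$$\phi(\mu)=\frac1{2\Lambda}\Big(\sum_{z\in W\setminus\{0\}}\big|\mu(z/\|z\|)\big|^s\Big)^{2/s}\;.$$
The Hessian of $\frac12\|\cdot\|_s^2$ is at most $(s-1)\|\cdot\|_s^2$, and $(s-1)N^{2/s}\leq\Lambda$. Hence
$$\phi(\mu+\nu)\leq\phi(\mu)+\nu(d\phi(\mu))+\tfrac12\|\nu\|^2\;.$$
Moreover, $\mu(z)-\phi(\mu)\leq\frac\Lambda2\|z\|^2$ for $z\in W$. So the function $\mu\mapsto\mu(w)-\phi(\mu)-\rho\|\mu\|$ attains a nonnegative maximum at some $\mu_w$, and $\rho\|\mu_w\|\leq\frac\Lambda2\|w\|^2$. The function
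$$\ell_w(z)=\mu_w(z)-\phi(\mu_w)-\rho\|\mu_w\|$$
satisfies the first three inequalities. Maximality gives $\|w-d\phi(\mu_w)\|\leq\rho$. Testing the maximum which defines $\ell_z(z)$ with $\mu_w+\nu$, we get
$$\ell_z(z)\geq\ell_w(z)+\nu(z-w)-2\rho\|\nu\|-\tfrac12\|\nu\|^2\;,$$
and we optimize in $\nu$. \fin

For smooth convex functions $f_w$, indexed by at most $N$ points, and $\tau>0$, put
$$\psi=\tau\log\sum_we^{f_w/\tau}\;,\qquad\theta_w=e^{(f_w-\psi)/\tau}\;.$$
The $\theta_w(x)$ form a probability vector, and Gibbs' variational formula reads
\begin{equation}\label{e_gibbs}
\psi(x)=\max_{\vartheta}\Big\{\sum\vartheta_wf_w(x)-\tau\sum\vartheta_w\log\vartheta_w\Big\}\;.
\end{equation}
The maximum is over probability vectors and is attained at $\theta(x)$; the entropy term lies between $0$ and $\tau\log N$. The function $\psi$ is convex, and
\begin{equation}\label{e_der}
d\psi=\sum\theta_wdf_w\;,\qquad d^2\psi(h,h)\leq\sum\theta_w\big(d^2f_w(h,h)+\tau^{-1}df_w(h)^2\big)\;.
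\end{equation}
Write $\beta_\psi(z,x)=\psi(z)-\psi(x)-d\psi(x)(z-x)$. Using $\vartheta=\theta(x)$ in (\ref{e_gibbs}) at the point $z$, we obtain
\begin{equation}\label{e_breg}
\beta_\psi(z,x)\geq\sum\theta_w(x)\,\beta_{f_w}(z,x)\;.
\end{equation}

\begin{Lmm}\label{l_glue}
Let $\mathrm{diam}\,W\leq D$, let $0<t\leq1$ and let $m\geq1$ be an integer. There is a smooth function $\psi$ on the whole space, with $0\leq d^2\psi(h,h)\leq\|h\|^2$, such that
$$\pair{d\psi(z)-d\psi(x),z-x}\geq 2^{-21}\Lambda^{-3}(2^{11}\Lambda)^{-m}(t/3)^{4/m}\,\|z-x\|^2$$
whenever $x,z\in W$ and $\|z-x\|\geq tD$.
\end{Lmm}

\pf We may assume $D>0$. Put
$$K=(3/t)^{1/m}\;,\qquad R_j=K^jtD/3\;,\qquad\epsilon=2^{-10}/\Lambda\;,\qquad H=2^{21}\Lambda^3K^4\;.$$
For $0\leq j\leq m$ and $y\in W$, we construct a smooth convex function $\psi=\psi_{j,y}$ such that
\begin{enumerate}
\item[(a)] $\|d\psi\|\leq32\Lambda KR_j$ and $d^2\psi(h,h)\leq H\|h\|^2$ everywhere;
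\item[(b)] $\psi(y)\geq0$, and $\psi(z)\leq\Lambda(\|z-y\|^2+R_j^2)$ for $z\in W$;
\item[(c)] $\beta_\psi(z,x)\geq(\epsilon/2)^j\|z-x\|^2$ for $x,z\in W\cap\overline B(y,R_j)$ with $\|z-x\|\geq tD$.
\end{enumerate}
Since $R_m=D$, the function $\psi_{m,y}/H$ will prove the Lemma. For $j=0$, condition (c) is empty and we take $\psi=0$.

Let $j\geq1$. Put $R=R_j$, $R'=R_{j-1}$, $\rho=R'/32$ and $\tau=\rho^2/\Lambda$. With the functions of Lemma \ref{l_planes}, we define
$$f_w=\ell_w+\epsilon\,\psi_{j-1,w}\quad\textrm{for }w\in W'=W\cap\overline B(y,R)\;,\qquad\psi=\tau\log\sum_{w\in W'}e^{f_w/\tau}\;.$$

We have $\|df_w\|\leq16\Lambda KR+32\epsilon\Lambda KR'\leq32\Lambda KR$. By (\ref{e_der}), the Hessian of $\psi$ is at most $\epsilon H+2^{20}\Lambda^3K^4\leq H$. This is (a). Next, $\psi(y)\geq f_y(y)\geq0$, and for $z\in W$
$$\psi(z)\leq\frac\Lambda2\|z-y\|^2+2^{-10}\big(2\|z-y\|^2+3R^2\big)+\rho^2\;,$$
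which gives (b).

To prove (c), put $u(z)=\ell_z(z)$. Since $\frac12(a-2\rho)_+^2\geq\frac14a^2-2\rho^2$, Lemma \ref{l_planes} and the inductive hypothesis (b) give, for $z,w\in W'$,
\begin{equation}\label{e_dom}
\psi(z)\geq f_z(z)\geq u(z)\;,\qquad f_w(z)\leq u(z)-\tfrac18\|z-w\|^2+3\rho^2\;.
\end{equation}
Fix $x,z\in W'$ with $\|z-x\|\geq tD$ and write $\theta_w=\theta_w(x)$. By (\ref{e_gibbs}), $\psi(x)\leq\sum\theta_wf_w(x)+\rho^2$. So (\ref{e_dom}) yields
\begin{equation}\label{e_loc}
\sum\theta_w\|x-w\|^2\leq32\rho^2\;.
\end{equation}

Suppose first that $\|z-x\|\leq R'/2=16\rho$. By (\ref{e_loc}), the points $w$ with $\|x-w\|\leq R'/2$ carry at least half of the weight. For each of them, both $x$ and $z$ lie in $\overline B(w,R')$. Then (c) follows from (\ref{e_breg}) and the inductive hypothesis.

Suppose now that $\|z-x\|>16\rho$. By (\ref{e_gibbs}), the convexity of $f_w$ and (\ref{e_dom}),
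$$\psi(x)+d\psi(x)(z-x)\leq\sum\theta_wf_w(z)+\rho^2\leq\psi(z)-\tfrac18\sum\theta_w\|z-w\|^2+4\rho^2\;.$$
By (\ref{e_loc}), $\sum\theta_w\|z-w\|^2\geq\frac12\|z-x\|^2-32\rho^2$. Therefore
$$\beta_\psi(z,x)\geq\tfrac1{16}\|z-x\|^2-8\rho^2\geq\tfrac1{32}\|z-x\|^2\;,$$
and (c) holds in this case too. \fin

\subsection{Sets of finite box dimension}

We call a compact set $X$ \emph{$(A,b)$-small} if $\mathrm{diam}\,X\leq1$ and, for $0<r\leq1$, every subset whose points are at mutual distances $>r$ has at most $Ar^{-b}$ elements. For such an $X$ we fix maximal subsets $\{y_0\}=Y_0\subset Y_1\subset\cdots$, where $Y_k$ has mutual distances $>2^{-k}$. We put $N_k=\max\{8,A2^{kb}\}$.

The next proof applies Lemma \ref{l_glue} in the \emph{dual} space, to the values of the map we are looking for. A fixed point theorem resolves the circularity.

\begin{Prp}\label{p_mono}
Let $X\subset E$ be $(A,b)$-small and let $0<\gamma<1$. There is a Lipschitz map $\lambda:X\to E'$, with $\lambda(y_0)=0$, such that for all $y,z\in X$
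$$\pair{\lambda(y)-\lambda(z),y-z}\geq\|y-z\|^2\;,\qquad\|\lambda(y)-\lambda(z)\|\leq C\|y-z\|^\gamma\;.$$
Here $C$ depends only on $A,b,\gamma$; the Lipschitz constant of $\lambda$ may depend on $E$.
\end{Prp}

\pf Put $\delta=1-\gamma$ and $t_k=2^{-k-2}$, and fix $n$. We consider families $\lambda=(\lambda_y)$ in $E'$ and $\xi=(\xi_y)$ in $E$, indexed by $Y_n$ and vanishing at $y_0$. Let $D=D(\lambda)$ be the diameter of $\{\lambda_y\}$ and let $B_{yz}=\pair{\lambda_y-\lambda_z,\xi_y-\xi_z}$. Let $\Phi(\lambda)$ be the set of those $\xi$ for which
\begin{align}
B_{yz}&\geq\|\xi_y-\xi_z\|^2&&(y,z\in Y_n)\;,\label{e_f1}\\
B_{yz}&\geq c_E\|\lambda_y-\lambda_z\|^2&&(y,z\in Y_n)\;,\label{e_f2}\\
B_{yz}&\geq c\,2^{-\delta k}\big(\|\lambda_y-\lambda_z\|^2-t_k^2D^2\big)&&(y,z\in Y_k,\ 1\leq k\leq n)\;.\label{e_f3}
\end{align}
The set $\Phi(\lambda)$ is convex, $\Phi$ has closed graph, and $\|\xi_y\|\leq\|\lambda_y\|$ by (\ref{e_f1}).

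\medskip

\noindent\emph{The set $\Phi(\lambda)$ is not empty}, for suitable positive constants $c=c(A,b,\gamma)$ and $c_E=c_E(E)$. We apply Lemma \ref{l_glue} in $E'$ to $\{\lambda_y:y\in Y_k\}$, with $t=t_k$, $N=N_k$ and a fixed $m\geq16/\delta$. As $\log N_k=O(k)$, we get a function $\psi_k$ for which the constant in that Lemma is at least $c'2^{-\delta k/2}$, where $c'=c'(A,b,\gamma)$. Let $\psi_0$ be a positive definite quadratic form on $E'$ with $d^2\psi_0(h,h)\leq\|h\|^2$. Put
$$\psi=\tfrac12\psi_0+a\sum_{k=1}^n2^{-\delta k/2}\psi_k\;,\qquad\xi_y=d\psi(\lambda_y)-d\psi(0)\;,$$
where $a\sum_{k\geq1}2^{-\delta k/2}=\frac12$. Then (\ref{e_f2}) and (\ref{e_f3}) hold, with $c=ac'$. Moreover, $0\leq d^2\psi(h,h)\leq\|h\|^2$. The function $\psi-d\psi(\mu)$ is minimal at $\mu$, while a step of steepest descent from $\nu$ lowers it by at least $\frac12\|d\psi(\nu)-d\psi(\mu)\|^2$. So this quantity is at most $\beta_\psi(\nu,\mu)$. Adding the symmetric inequality, we get (\ref{e_f1}).

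\medskip

\noindent\emph{There is $\lambda$ with $(y-y_0)_y\in\Phi(\lambda)$.} Take $R>1/c_E$ and consider the pairs $(\lambda,\xi)$ with all entries of norm at most $R$. We send such a pair to the set of pairs $(\lambda',\xi')$ such that $\xi'\in\Phi(\lambda)$ and each $\lambda'_y$ minimizes $\pair{\,\cdot\,,\xi_y-(y-y_0)}$ on the ball of radius $R$. Kakutani's theorem gives a fixed point. Comparing $\lambda_y$ with $0$ and using (\ref{e_f2}), we find
$$c_E\|\lambda_y\|^2\leq\pair{\lambda_y,\xi_y}\leq\pair{\lambda_y,y-y_0}\leq\|\lambda_y\|\;.$$
So each minimizer $\lambda_y$ is interior to the ball, which forces $\xi_y=y-y_0$.

\medskip

\noindent\emph{The estimates.} For this $\lambda$, (\ref{e_f1}) is the required monotonicity, (\ref{e_f2}) gives $\Lip(\lambda)\leq1/c_E$, and (\ref{e_f3}) gives
\begin{equation}\label{e_chain}
\|\lambda_y-\lambda_z\|\leq t_kD+c^{-1}2^{\delta k}\|y-z\|\qquad(y,z\in Y_k)\;.
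\end{equation}
Each $y\in Y_n$ is the end of a chain $y_0,y_1,\ldots,y_n=y$, with $y_k\in Y_k$ and $\|y_k-y_{k-1}\|\leq2^{1-k}$. Summing (\ref{e_chain}) along it, we get $\|\lambda_y\|\leq D/4+C$; hence $D\leq4C$. The same sum now gives $\|\lambda_y-\lambda_{y_k}\|\leq C2^{-\gamma k}$, with a new $C$. If $2^{-k-1}<\|y-z\|\leq2^{-k}$, then $\|y_k-z_k\|\leq5\cdot2^{-k}$. One more application of (\ref{e_chain}) gives the H\"older estimate on $Y_n$.

All the bounds are independent of $n$. We let $n\to\infty$ along a diagonal subsequence and extend the limit to $X$ by continuity. \fin

We write $\lip\mu(x)=\limsup_{x'\to x}\|\mu(x')-\mu(x)\|/\|x'-x\|$.

\begin{Lmm}\label{l_smooth}
In the situation of Proposition \ref{p_mono}, there are bounded Lipschitz maps $\lambda^k:E\to E'$, $k\geq1$, such that
$$\sup_X\|\lambda^k-\lambda\|\leq C2^{-\gamma k}\;,\qquad\sup_X\lip\lambda^k\leq Ck2^{(1-\gamma)k}\;,\qquad\Lip(\lambda^k)\leq Ck2^k\;,$$
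with $C=C(A,b,\gamma)$.
\end{Lmm}

\pf Put $s=2^k\log N_k$ and $\lambda^k(x)=\sum_{y\in Y_k}\theta_y(x)\lambda(y)$, where $\theta(x)$ is the probability vector proportional to $e^{-s\|x-y\|}$. For $x\in X$, formula (\ref{e_gibbs}) gives $\sum\theta_y(x)\|x-y\|\leq2^{1-k}$. By Jensen's inequality,
$$\sum\theta_y(x)\|\lambda(y)-\lambda(x)\|\leq C2^{-\gamma k}\;.$$
We also have $\lip\theta_y\leq2s\theta_y$ and $\sum\theta_y=1$. Hence $\lip\lambda^k(x)\leq2s\sum\theta_y(x)\|\lambda(y)-v\|$ for every $x\in E$ and every $v\in E'$. We take $v=\lambda(x)$ for the second estimate and $v=0$ for the third. \fin

\section{The isoperimetric inequality}\label{s_iso}

We first treat currents with a small support, at the price of a linear error term. Here $C_p$ denotes constants depending only on $p$.

\begin{Prp}\label{p_small}
Given $A,b,\eta>0$, there is $C=C(p,A,b,\eta)$ with the following property. If $T$ is a positive integral current of bidimension $(p,p)$ in a finite-dimensional complex normed space $E$, and $X=\supp T$ is $(A,b)$-small, then
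$$\mass(T)\leq\eta\,\mass(dT)+C\,\mass(dT)^q\;.$$
\end{Prp}

\pf To a bounded Lipschitz map $\mu:E\to E'$ we associate the forms
$$\alpha_\mu(x)(h)=-\pair{\mu(x),ih}\;,\qquad\omega_\mu=d\alpha_\mu\;.$$
If $\mu'$ is the tangential derivative of $\mu$ along a rectifiable set, then on its tangent planes
$$\omega_\mu(h,h')=\pair{\mu'h',ih}-\pair{\mu'h,ih'}\;,\qquad|\omega_\mu(h,h')|\leq2\,\lip\mu\;\|h\|\,\|h'\|\;.$$
The form $\omega_\mu^p-\omega_\nu^p$ is the differential of $\alpha_{\mu-\nu}\wedge\sum_{j=0}^{p-1}\omega_\mu^j\wedge\omega_\nu^{p-1-j}$. Therefore
\begin{equation}\label{e_stokes}
|T(\omega_\mu^p)-T(\omega_\nu^p)|\leq C_p\sup_X\|\mu-\nu\|\,\Big(\sup_X\lip\mu+\sup_X\lip\nu\Big)^{p-1}\mass(dT)\;.
\end{equation}

Take $\gamma=1-\frac1{2p}$ and the map $\lambda$ of Proposition \ref{p_mono}, extended to a bounded Lipschitz map on $E$. At $\|T\|$-almost every point, the tangent plane is complex and $\pair{\lambda'h,h}\geq\|h\|^2$ on it. So
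$$\omega_\lambda(h,ih)=\pair{\lambda'h,h}+\pair{\lambda'(ih),ih}\geq2\|h\|^2\;.$$
Represent $\omega_\lambda(h,ih')$ by a real matrix in an orthonormal basis for the John norm of the plane. All the singular values of this matrix are bounded below by a positive constant depending only on $p$. The same is then true of the absolute value of the Pfaffian of $\omega_\lambda$. This Pfaffian is positive, because the forms with $\omega(h,ih)>0$ for $h\neq0$ are nondegenerate and make up a convex set containing the K\"ahler form. Hence
\begin{equation}\label{e_tame}
\mass(T)\leq C_p\,T(\omega_\lambda^p)\;.
\end{equation}

Let $\lambda^k$ be as in Lemma \ref{l_smooth} and put $a_k=T(\omega_{\lambda^k}^p)$. Since $\gamma-(p-1)(1-\gamma)=\frac12$, inequality (\ref{e_stokes}) shows that $a_k\to T(\omega_\lambda^p)$ and that
$$|a_{k+1}-a_k|\leq Ck^{p-1}2^{-k/2}\,\mass(dT)\;.$$
By (\ref{e_tame}), there is $k_0=k_0(p,A,b,\eta)$ such that $\mass(T)\leq\eta\,\mass(dT)+C_pa_{k_0}$. Finally, let $S$ be the filling of $dT$ given by Theorem \ref{t_wen}. By exactness,
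$$a_{k_0}=S(\omega_{\lambda^{k_0}}^p)\leq C_p\Lip(\lambda^{k_0})^p\,\mass(S)\leq C\,\mass(dT)^q\;.\qquad\Box$$

\medskip

\pfof{B} Suppose first that $p\leq\dim E<\infty$. Let $I$ be the infimum of $\mass(dT)/\mass(T)^{1/q}$ over the nonzero positive integral currents of bidimension $(p,p)$ with compact support. Wirtinger's inequality and the equivalence of norms show that $I>0$. We have to bound $I$ from below in terms of $p$ alone.

Put $m_0=I^{2p}$. After a dilation, there is such a current $T_0$ with $\mass(T_0)=m_0$ and $\mass(dT_0)\leq2m_0$. The Borel sets, modulo null sets, form a complete metric space for the distance $\|T_0\|(G\triangle G')$. The function $G\mapsto\mass(d(T_0\llcorner G))$ is lower semicontinuous on it. Ekeland's principle, started at $G=E$ with slope $4$, gives an integral current $T=T_0\llcorner G$ with
\begin{equation}\label{e_ek1}
m_0/2\leq\mass(T)\leq m_0\;,\qquad\mass(dT)\leq2m_0\;,
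\end{equation}
and such that, for every Borel set $B$,
\begin{equation}\label{e_ek2}
\mass(dT)\leq\mass\big(d(T\llcorner(E\setminus B))\big)+4\|T\|(B)\;.
\end{equation}

Let $x\in\supp T$, $B=B(x,r)$ and $m(r)=\|T\|(B)$. For almost every $r$, slicing and (\ref{e_ek2}) give $\|dT\|(B)\leq m'+4m$. Thus
$$I\,m^{1/q}\leq\mass(d(T\llcorner B))\leq2m'+4m\;.$$
As long as $m^{1/2p}\leq I/8$, this implies $(m^{1/2p})'\geq I/(8p)$. Hence
$$m(r)\geq m_0\,(r/8p)^{2p}\qquad\textrm{for }0<r\leq1\;.$$
So a subset of $\supp T$ with mutual distances $>r$ has at most $Ar^{-2p}$ points, where $A=(16p)^{2p}$.

In particular, $\supp T$ is covered by at most $A$ closed balls of radius $1$. It therefore splits into disjoint compact sets of diameter at most $2A$; let $T=\sum T_i$ be the corresponding decomposition. A dilation by $1/(2A)$ makes each piece $(A,2p)$-small. Proposition \ref{p_small} with $\eta=1/(16A)$ gives
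$$\mass(T_i)\leq\tfrac18\mass(dT_i)+C_p\mass(dT_i)^q\;.$$
Summing and using (\ref{e_ek1}), we get $m_0/2\leq m_0/4+C_p(2m_0)^q$. As $q>1$, this bounds $m_0$ from below by a positive constant depending only on $p$.

If the support of $T$ is not compact, we restrict $T$ to balls of radii tending to infinity, chosen so that the masses of the slices tend to $0$. If $E$ is infinite-dimensional, we apply the inequality to $(P_k)_\sharp T$ and use the lower semicontinuity of the mass. \fin

\begin{Rem}\label{r_amen}\rm
Theorem \ref{B} cannot be deduced from Theorem \ref{t_wen} by comparing $T$ with other fillings. Lin and Zaidenberg \cite[\S3]{LZ} construct a Galois covering $\Sigma$ of a compact Riemann surface, with solvable group $G$, which carries a nonconstant holomorphic function $f:\Sigma\to\DD$. The map $F=(f\circ g)_{g\in G}:\Sigma\to\ell^\infty(G)$ is holomorphic and bounded, and $\|dF\|$ is $G$-invariant. Let $\Sigma_n$ be the union of the translates of a fundamental polygon by a F\o lner sequence. The positive currents $T_n=F_\sharp[\Sigma_n]$ lie in the unit ball and satisfy $\mass(dT_n)=o(\mass(T_n))$. So the cone over $dT_n$ has mass $o(\mass(T_n))$.
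\end{Rem}

\section{Analytic sets in Banach spaces}\label{s_king}

Theorem \ref{B} makes the support of a closed positive current locally compact. As in \cite{King,thesis}, we then take traces along a proper projection. To obtain finite dimension we use a noetherian argument, related to the privileged neighborhoods of \cite{Dou}.

\medskip

\pfof{C} Let $V=U\cap\supp T$, $x\in V$ and $m(r)=\|T\|(B(x,r))$. For almost every $r<\dist(x,E\setminus U)$, slicing and Theorem \ref{B} give $m\leq\gamma_p(m')^q$. Hence $m(r)\geq c_pr^{2p}$. As the mass is finite, $V$ is locally compact and has locally finite $\H^{2p}$ measure.

We work near a point of $V$, which we take as the origin. Choose a small ball $B$ around it such that $V\cap\overline B$ is compact, $S=V\cap\partial B$ is $\H^{2p}$-negligible and $T\llcorner B$ is integral. By Lemma \ref{l_proj}, there are a linear map $\pi:E\to\C^p$ and a polydisc $\Delta$ centered at $0$ and disjoint from $\pi(S)$. Put $T'=T\llcorner(B\cap\pi^{-1}\Delta)$.

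For every linear map $L=(\pi,L'):E\to\C^p\times\C^n$, Theorem \ref{t_king} shows that $L_\sharp T'$ is a positive holomorphic chain in $\Delta\times\C^n$. It is bounded, so it is a branched covering of $\Delta$. Its degree $k$ is determined by $\pi_\sharp T'=k[\Delta]$. For almost every $z\in\Delta$ we have
$$\pair{T',\pi,z}=\sum_{x\in F_z}n_x\delta_x\;,\qquad n_x\geq1\;,\qquad\sum_{x\in F_z}n_x=k\;,$$
for a finite set $F_z\subset\pi^{-1}(z)$.

\medskip

\noindent\emph{The slices determine $T'$.} Let $N$ be a Borel set which misses $F_z$ for almost every $z$. By positivity, $L_\sharp(T'\llcorner N)$ is the product of $L_\sharp T'$ by a nonnegative function. It vanishes on the volume form of $\C^p$, and the Jacobian of the projection to $\Delta$ is nonzero almost everywhere on a branched covering. So $L_\sharp(T'\llcorner N)=0$ for all $L$, and $T'\llcorner N=0$. In particular, $k\geq1$.

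\medskip

\noindent\emph{Some $w\in E^*$ is injective on almost every $F_z$.} Choose $w$ so that the support of $(\pi,w)_\sharp T'$ has the largest possible number of sheets. Suppose that the claim fails for $w$. Then, for some $\mu$ in a countable separating subset of $E^*$, the support of $(\pi,w,\mu)_\sharp T'$ has more sheets. The same is then true of $(\pi,w+t\mu)_\sharp T'$ for a generic $t\in\C$, a contradiction.

\medskip

\noindent\emph{Finitely many coordinates suffice.} Define a bounded measurable map $g=(g_0,\ldots,g_{k-1}):\Delta\to E^k$ by
$$g_i(z)=\sum_{x\in F_z}n_x\,w(x)^i\,x\;.$$
For $\ell\in E^*$, the components of $\ell\circ g$ agree almost everywhere with traces of polynomials on the covering $(\pi,w,\ell)_\sharp T'$. So we may regard $\ell\circ g$ as holomorphic. The germs at $0$ of these maps generate a submodule $\mathcal M$ of $\mathcal O_{\C^p,0}^k$. By noetherianity, $\mathcal M$ is generated by finitely many of them, say $\ell_1\circ g,\ldots,\ell_n\circ g$.

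Let $H$ be the closure of $\{\ell\circ g:\ell\in E^*\}$ in $L^2(\Delta)^k$. Its elements are holomorphic. Their germs lie in $\mathcal M$, since submodules are closed under uniform convergence near $0$ \cite[Theorem 6.3.5]{Hor}. For $\Delta'=\Delta/\nu$, $\nu=1,2,\ldots$, consider the Hilbert space of the tuples $(f,\phi_1,\ldots,\phi_n)$, where $f\in H$, the $\phi_j$ are holomorphic and square integrable on $\Delta'$, and $f=\sum\phi_j\,\ell_j\circ g$ on $\Delta'$. The projections of these spaces cover $H$. By the theorems of Baire and Banach, one of the projections is onto, and so it has a bounded linear right inverse.

We fix this $\Delta'$ and compose the right inverse with the orthogonal projection onto $H$. We obtain bounded operators $\sigma_j$, from $L^2(\Delta)^k$ to the Bergman space of $\Delta'$, such that
$$f=\sum_j\sigma_j(f)\,\ell_j\circ g\quad\textrm{on }\Delta'\qquad(f\in H)\;.$$
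For each $z\in\Delta'$, the functional $f\mapsto\sigma_j(f)(z)$ is integration against an $L^2$ kernel. Let $h_j(z)\in E$ be the Bochner integral of $g$ against this kernel. Then $\ell\circ h_j=\sigma_j(\ell\circ g)$ for every $\ell\in E^*$. So $h_j:\Delta'\to E$ is holomorphic, and $g_i=\sum_j\ell_j(g_i)h_j$ almost everywhere on $\Delta'$. This means that
$$\sum_{x\in F_z}n_x\,w(x)^i\Big(x-\sum_j\ell_j(x)h_j(z)\Big)=0\;,\qquad0\leq i<k\;.$$
By Vandermonde's determinant, every bracket vanishes. Since the slices determine $T'$, continuity gives
$$x=\sum_j\ell_j(x)\,h_j(\pi x)\qquad\textrm{for all }x\in V'=V\cap B\cap\pi^{-1}\Delta'\;.$$

Put $L=(\pi,\ell_1,\ldots,\ell_n)$ and split $E=E_0\oplus\ker L$. The last identity expresses the $\ker L$ component of $x\in V'$ as a holomorphic function of its $E_0$ component. So $V'$ lies in a holomorphic graph over an open subset of the finite-dimensional space $E_0$. The map $L$ is a biholomorphism from this graph onto an open subset of $L(E)$, and $L_\sharp T'$ is a holomorphic chain. Hence $T$ is a holomorphic chain near $0$. Globally, $V$ is a finite-dimensional analytic set of pure dimension $p$, and the multiplicity of $T$ is constant on the regular part of each irreducible component. \fin

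\begin{Rem}\rm
The image of $(z,w)\mapsto(zw^n)_{n\geq0}\in\ell^2$ is proposed in \cite{thesis} as an obstruction to finite dimension. It does not contradict Theorem \ref{C}. Near the origin it is the cone over a disc on which the Fubini--Study metric is the Poincar\'e metric, so it has infinite volume in every ball around $0$.
\end{Rem}

\section{Boundaries of holomorphic chains}\label{s_bdry}

Theorems \ref{B} and \ref{C} concern positive currents, while the solution of the boundary problem can have multiplicities of both signs. We first show that separating the signs creates no new boundary. Then we pass to the limit from finite dimension, and we close with the counterexample.

\subsection{Positive and negative parts}

The following Lemma is close to the boundary uniqueness results of \cite{Dinh}; we prove the form we need.

\begin{Lmm}\label{l_kato}
Let $\Gamma\subset\C^n$ be geometrically $(2p-1)$-rectifiable. Let $T$ be a holomorphic $p$-chain of finite mass in $\C^n\setminus\Gamma$, such that $dT$ has finite mass. Write $T=T^+-T^-$, where $T^\pm$ are positive chains without common components. Then $T^\pm$ are integral currents and, for every norm on $\C^n$,
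$$\mass(dT^+)+\mass(dT^-)\leq\mass(dT)\;.$$
\end{Lmm}

\pf Let $V^\pm\subset\C^n\setminus\Gamma$ be the supports of the two chains; they are bounded by (\ref{e_hull}). Choose $\pi:\C^n\to\C^p$ as in part 2 of Lemma \ref{l_proj}. We write the points of $\C^p$ as $(y,s)$, with $y=(z_1,\ldots,z_{p-1},\mathrm{Re}\,z_p)\in\R^{2p-1}$ and $s=\mathrm{Im}\,z_p$, and we put $\rho=y\circ\pi$. Over each component of $\Omega=\C^p\setminus\pi(\Gamma)$, the chains $T^\pm$ are finite branched coverings.

By the area formula, for almost every $y$ the set $\Gamma\cap\rho^{-1}(y)$ is finite and consists of good points $x$ at which $\rho|_{\tau_x}$ is invertible. For such an $x$, the set $\Omega$ contains two open truncated cones with vertex $\pi x$, around the upward and the downward half-lines in the direction $s$. Moreover, $\pi^{-1}(\pi x)$ meets $\Gamma$ only at $x$. By the maximum principle, it meets $V^+\cup V^-$ in a countable set. So there are arbitrarily small balls $B$ around $x$ whose boundary misses this set.

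Let $z$ be a point of the upward half-line close to $\pi x$. The number of points of $T^\pm$ in $B\cap\pi^{-1}(z)$, counted with multiplicity, does not depend on $z$. It does not increase as $B$ shrinks, so it stabilizes at an integer $a^\pm_\uparrow(x)\geq0$. We define $a^\pm_\downarrow(x)$ in the same way.

For almost every $y$, the boundary of the slice $\pair{T^\pm,\rho,y}$ is a flat $0$-chain supported in the finite set $\Gamma\cap\rho^{-1}(y)$. We test it with the product of the characteristic function of $B$ and a narrow bump function of $s$. Up to a fixed sign, we find
\begin{equation}\label{e_slice}
d\pair{T^\pm,\rho,y}=\sum_{x\in\Gamma\cap\rho^{-1}(y)}\big(a^\pm_\downarrow(x)-a^\pm_\uparrow(x)\big)\,\delta_x\;.
\end{equation}

\noindent\emph{For almost every $y$, we have $a^+_\uparrow a^-_\uparrow=a^+_\downarrow a^-_\downarrow=0$ at all these points.} For a linear form $w$ and $z\in\Omega$, put
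$$R(z)=\prod w(x^+-x^-)\;,$$
where $x^\pm$ run over the points of $T^\pm$ above $z$, repeated according to multiplicity. This function is holomorphic and bounded on each component of $\Omega$. Since $\dim(V^+\cap V^-)<p$, for a generic $w$ it vanishes identically on no component. If $a^+_\uparrow(x)a^-_\uparrow(x)>0$, then $R\to0$ at $\pi x$ along the upward half-line.

We split the set of such points $\pi x$ into countably many pieces. On each piece, the cones have a fixed shape and lie in a single component of $\Omega$, and the piece is small compared with their height. The vertices do not belong to $\Omega$. So a piece lies on a Lipschitz graph $s=\varphi(y)$, defined over a ball, and a region $\{\varphi(y)<s<s_0\}$ over this ball is covered by the cones. For almost every $(z_1,\ldots,z_{p-1})$, the function $R$ restricts to a nonzero bounded holomorphic function of $z_p$ on a Lipschitz domain. By the theorem of F. and M. Riesz, its nontangential limits are nonzero almost everywhere. By Fubini's theorem, the piece has a negligible projection to $\R^{2p-1}$. The downward case is identical.

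\medskip

Put $a_\uparrow=a^+_\uparrow-a^-_\uparrow$ and $a_\downarrow=a^+_\downarrow-a^-_\downarrow$. By the claim, $a^\pm_\uparrow$ and $a^\pm_\downarrow$ are the positive and negative parts of these numbers. Therefore
$$|a^+_\downarrow-a^+_\uparrow|+|a^-_\downarrow-a^-_\uparrow|=|a_\downarrow-a_\uparrow|\;.$$
Let $d\rho=d\rho_1\wedge\ldots\wedge d\rho_{2p-1}$. Integrating (\ref{e_slice}) in $y$, we see that $dT^\pm\llcorner d\rho$ are measures and that
\begin{equation}\label{e_kato}
|dT^+\llcorner d\rho|+|dT^-\llcorner d\rho|\leq|dT\llcorner d\rho|\;.
\end{equation}
The admissible $\pi$ are dense. So finitely many of the forms $d\rho$ span the real constant forms of type $(p,p-1)+(p-1,p)$, and $dT^\pm$ vanish in all the other types. Hence $dT^\pm$ have finite mass and are absolutely continuous with respect to $\|dT\|$. By boundary rectifiability, $dT^\pm=dT\llcorner h^\pm$ for some functions $h^\pm$. At $\|dT\|$-almost every point, one of our finitely many forms is nonzero on the tangent plane. So (\ref{e_kato}) gives $|h^+|+|h^-|\leq1$. \fin

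\subsection{Existence and uniqueness}

\pfof{A} Suppose that $M=dT$, with $T$ a holomorphic chain of finite mass. For every finite rank map $L$, the current $L_\sharp T$ has bidimension $(p,p)$, and it has compact support by (\ref{e_hull}). So $L_\sharp M$ is an MC-cycle, by consideration of types, and hence so is $M$. If $T'$ is another solution, then $L_\sharp(T-T')$ is closed. It vanishes by (\ref{e_hull}), and so $T=T'$.

Conversely, let $M$ be an MC-cycle. We may assume that $E$ is a closed subspace of $Z$. Let $Q$ be the closed convex hull of $\Gamma$, which is compact. For large $k$, Lemma \ref{l_proj} gives maps $L_k:Z\to P_k(Z)$ such that $\|L_k-P_k\|\leq1/k$ and $L_k(\Gamma)$ is geometrically $(2p-1)$-rectifiable. The currents $M_k=(L_k)_\sharp M$ are integer rectifiable MC-cycles. They converge weakly to $M$, and $\mass(M_k)\leq(1+1/k)^{2p-1}\mass(M)$.

By Theorem \ref{t_dinh}, $M_k=dT_k$ for a holomorphic chain $T_k=T_k^+-T_k^-$ of finite mass in $P_k(Z)\setminus\supp M_k$. By (\ref{e_hull}), it is supported in $L_k(Q)$. Lemma \ref{l_kato} and Theorem \ref{B} give
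$$\mass(dT_k^+)+\mass(dT_k^-)\leq\mass(M_k)\;,\qquad\mass(T_k^+)+\mass(T_k^-)\leq\gamma_p\,\mass(M_k)^q\;.$$

The maps $L_k$ converge to the identity uniformly on $Q$. So all these currents are supported in the compact set $Q\cup\bigcup_kL_k(Q)$. By the compactness and closure theorems, along a subsequence $T_k^\pm$ converge weakly to positive integral currents $T^\pm$. These are supported in $Q\subset E$, and their boundaries are supported in $\Gamma$. The current $T=T^+-T^-$ satisfies $dT=M$ and, by semicontinuity, $\mass(T)\leq\gamma_p\mass(M)^q$.

We apply Theorem \ref{C} in $E\setminus\Gamma$ to $T^+$, $T^-$ and $T^++T^-$. It shows that $T^+$ and $T^-$ are combinations of the components of one finite-dimensional analytic set. So $T$ is a holomorphic $p$-chain in $E\setminus\Gamma$. It puts no mass on $\Gamma$, because $\H^{2p}(\Gamma)=0$. \fin

\begin{Rem}\label{r_hilb}\rm
If $E$ is a Hilbert space, we can take $Z=E$ and orthogonal projections $P_k$. The currents $T_k^\pm$ then minimize mass, and Almgren's optimal isoperimetric inequality \cite{Alm} replaces Theorem \ref{B}. So Theorem \ref{A} holds with the isoperimetric constant of $\R^{2p}$, and a ball in a complex $p$-plane gives equality.
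\end{Rem}

\subsection{A cycle which does not bound}

\pfof{D} Consider the meromorphic function on the unit disc
$$F(\zeta)=\prod_{k\geq1}\frac1{1-f_k(\zeta)}\;,\qquad f_k(\zeta)=e^{2^k}\zeta^{4^k}\;.$$
It has no zeros. Its poles form the sets $\mathcal P_k=\{f_k=1\}$, each consisting of $4^k$ points on the circle $|\zeta|=e^{-2^{-k}}$. The annuli
$$\tfrac342^{-k}\leq-\log|\zeta|\leq\tfrac322^{-k}\;,\qquad k\geq1\;,$$
cover $\{e^{-3/4}\leq|\zeta|<1\}$. On the $k$-th annulus we have $\log|f_j|\leq-2^{j-1}$ for $j>k$, and $\log|f_j|\geq2^{j-2}$ for $j<k$. Also, $|1-f_k|\geq c\,\dist(\zeta,\mathcal P_k)$ there. Hence, on that annulus,
\begin{equation}\label{e_decay}
|F(\zeta)|\leq C\,e^{-2^{k-2}}/\dist(\zeta,\mathcal P_k)\;.
\end{equation}

For $\nu\geq1$, let $\Omega_\nu$ be the unit disc with the closed discs of radius $2^{-\nu}16^{-k-1}$ around the points of $\mathcal P_k$, $k\geq1$, removed. These discs are disjoint, miss $\{|\zeta|\leq1/2\}$, and have total perimeter at most $C2^{-\nu}$. We multiply $F$ by a cutoff function which equals $1$ on $\Omega_\nu$ and vanishes on the concentric discs of half the radius, and we extend the product by $0$ outside $\DD$. By (\ref{e_decay}) and Cauchy's estimates, the result $F_\nu$ is Lipschitz on $\C$. Put
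$$u_\nu(z)=\epsilon_\nu F_\nu(z_1)\cdots F_\nu(z_p)\;,$$
where $\epsilon_\nu>0$ is strictly decreasing and so small that $\Lip(u_\nu)\leq1$ and $|u_\nu|\leq2^{-\nu}$. The current
$$T_\nu=(\mathrm{id},u_\nu)_\sharp[\Omega_\nu^p]-(\mathrm{id},0)_\sharp[\Omega_\nu^p]$$
in $\C^p\times\C$ is integral and has bidimension $(p,p)$.

The function $u_\nu$ vanishes on $\partial(\DD^p)$, so the two boundaries cancel there. What is left of $dT_\nu$ lies on the two graphs over the set where some $z_i$ belongs to one of the small circles. Both its mass and the $\H^{2p-1}$ measure of these graphs are at most $C2^{-\nu}$. So
$$M=\sum_\nu dT_\nu$$
is an integer rectifiable MC-cycle. Its support is contained in the union of these graphs, of $\partial(\DD^p)\times\{0\}$, and of the $\H^{2p-1}$-negligible set of the points $(z,0)$, $z\in\overline{\DD}{}^p$, such that some $z_i$ is a pole. This union is compact, countably rectifiable and of finite measure.

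Suppose that $M=dT$, with $T$ integer rectifiable of bidimension $(p,p)$. By (\ref{e_hull}), $T$ has compact support. Let $w$ be the last coordinate and let $\pi$ be the projection to $\C^p$. For $m\geq1$ and a smooth $(p,p-1)$-form $\phi$ on $\C^p$, types give
$$T(w^m\pi^*\debar\phi)=M(w^m\pi^*\phi)=\sum_\nu T_\nu(w^m\pi^*\debar\phi)\;.$$
So the integrable, compactly supported function $\pi_\sharp(T\llcorner w^m)-\sum_\nu u_\nu^m\,\chi_{\Omega_\nu^p}$ is holomorphic, and hence zero. For almost every $z$ near $0$, the slice $\pair{T,\pi,z}$ is a finite sum $\sum n_j\delta_{(z,w_j)}$, and we get
$$\sum_jn_jw_j^m=\sum_\nu u_\nu(z)^m\qquad\textrm{for all }m\geq1\;.$$
Thus $\sum_\nu tu_\nu(z)/(1-tu_\nu(z))$ is a rational function of $t$. But the numbers $u_\nu(z)=\epsilon_\nu F(z_1)\cdots F(z_p)$ are distinct and nonzero, so this function has infinitely many poles. \fin

\section*{Loose ends}

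Theorem \ref{A} has, in every complex Banach space, the hypotheses of Dinh's theorem in $\C^n$, and Theorem \ref{D} shows that the condition on tangent planes cannot simply be dropped. We have not settled the following questions.
\begin{enumerate}
\item What is the best constant in Theorem \ref{B} outside Hilbert spaces? Our proof gives a very large one.
\item Does Theorem \ref{C} hold without positivity, as Theorem \ref{t_king} does? Our proof of the local compactness of the support uses the sign.
\end{enumerate}

\end{document}
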